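# Densest packings of parallel strings of balls: from cubic to hexagonal close packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\delta(d)$ be the largest density of a packing of unit balls in $\mathbb R^3$ consisting of parallel strings whose centres are equally spaced at distance $2d$. Böröczky, Heppes and Makai determined $\delta(d)$ for $1\le d\le\sqrt2$ and made a conjecture about the next interval, $\sqrt2\le d\le\sqrt{8/3}$. We determine $\delta(d)$ on the whole of this interval. The packing they conjectured to be optimal just above $\sqrt2$ is not optimal. A lattice packing is optimal up to $d=(\sqrt{17}-1)/2$, and none is optimal in the rest of the interval. We also remove the hypothesis $R/r\le2\sqrt2$ from their bound on the average area of Delone triangles.

## 1. Introduction

For $d\ge1$, a *string* is a translate of the set of unit balls centred at the points $(0,0,2dk)$, $k\in\mathbb Z$. Let $\delta(d)$ be the supremum of the upper densities, with respect to the cubes $[-N,N]^3$, of packings of strings.

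### Previous results

- A. Bezdek, W. Kuperberg and Makai [1] proved $\delta(1)=\pi/\sqrt{18}$.
- Böröczky, Heppes and Makai [2, Theorem 2.1] answered a question of L. Fejes Tóth by proving $\delta(d)=\pi/(3d\sqrt{3-d^2})$ for $1\le d\le\sqrt2$.
- The Kepler conjecture, proved by Hales and Ferguson [3], gives $\delta(d)\le\pi/\sqrt{18}$ for all $d$. This is sharp when $2d$ is the length of a period of a close packing, for example at $d=\sqrt2$ (cubic) and $d=\sqrt{8/3}$ (hexagonal).

Salmon [5] has recently studied linear programming bounds for packings with prescribed translational symmetry; the sharp cases there concern other fibres or dimensions. To my knowledge, $\delta(d)$ was not known for any $d\in(\sqrt2,\sqrt{8/3})$.

This interval is the subject of [2, Conjecture 2.10]. Part (A) of the conjecture says that, for $d$ slightly larger than $\sqrt2$, the optimum is a certain lattice packing of density
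$$\frac{\pi}{3d\sqrt{1-(d^2-2)^2/4}}.\tag{1}$$
Part (C) predicts that the solution behaves differently on several subintervals, beginning with a lattice packing and ending with a non-lattice packing.

### New results

Put $d_*=(\sqrt{17}-1)/2=1.5615\ldots$

**Theorem 1.** *We have*
$$\delta(d)=\begin{cases}\dfrac{\pi}{3\sqrt{(4-d^2)(d^2-1)}}, & \sqrt2\le d\le d_*,\\[3mm] \dfrac{\pi(4-d^2)}{6d\sqrt{3-d^2}}, & d_*\le d\le\sqrt{8/3}.\end{cases}$$
*The first value is attained by a lattice, and the second by a union of two translates of a lattice.*

*For every $d\in[\sqrt2,\sqrt{8/3}]$, the densest lattice packing of strings is unique up to congruence, and its density is given by the first formula. In particular, no lattice packing is optimal for $d_*<d\le\sqrt{8/3}$.*

An equivalent formula is
$$\delta(d)=\frac{\pi}{3d\sqrt{1-(d^2-2)^2/m^2}},\qquad m=\min\{d,\,4-d^2\}.$$
Since $m<2$, this exceeds (1) throughout $(\sqrt2,\sqrt{8/3}]$. So part (A) of the conjecture is false, while part (C) holds with exactly two subintervals.

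The main tool of [2] concerns *$(r,R)$-systems*: planar sets for which the discs of radius $r$ about the points form a packing and those of radius $R$ form a covering. It states [2, Theorem 2.9] that if $R/r\le2\sqrt2$, then the average area of the Delone triangles is at least $\min\{V_0,2r^2\}$. Here $V_0$ is the infimum of the areas of the non-obtuse Delone triangles. A possible extension to $R/r\le\sqrt{10}$ is discussed in [2, §6]. In fact no restriction is needed.

**Theorem 2.** *For every planar $(r,R)$-system, the lower average area of the Delone triangles is at least $\min\{V_0,2r^2\}$, and the upper density of the points is at most $1/(2\min\{V_0,2r^2\})$.*

Averages are taken over the triangles meeting $[-N,N]^2$, as $N\to\infty$.

Projecting the strings to the plane, and compensating an obtuse triangle from the neighbour across its longest side, are ideas from [1, 2]. The weights in Section 3 split triangles at their circumcentres, in the spirit of Molnár's decomposition [4], whose relevance is acknowledged in [2]. The new difficulty for $d>\sqrt2$ is that three mutually touching strings can project to an obtuse triangle, so the optimum is no longer governed by single triangles. Section 5 proves the sharp inequalities for clusters of triangles that are needed instead. No computer calculation is used.

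## 2. Reduction to the plane and constructions

Let $1\le d\le\sqrt{8/3}$, and put
$$a=\sqrt{4-d^2},\qquad h=\sqrt{3-d^2},\qquad\text{so that}\quad a^2=1+h^2 .$$
A string is determined by the point $\xi\in\mathbb R^2$ below its axis and a height $z(\xi)\in\mathbb R/2d\mathbb Z$. Let $X$ be the set of these points. The *gap* $\tau(\xi,\xi')\in[0,d]$ is the distance between $z(\xi)$ and $z(\xi')$ on this circle. The packing condition is
$$|\xi-\xi'|^2\ge4-\tau(\xi,\xi')^2\tag{2}$$
for distinct strings. In particular, distances in $X$ are at least $a$. The gaps of the three sides of any triangle satisfy
$$\tau_i\le d,\qquad \tau_1+\tau_2+\tau_3\le2d,\qquad \tau_3\le\tau_1+\tau_2.\tag{3}$$
If $X$ has upper density $1/(2A)$, then the ball packing has upper density $\pi/(3dA)$.

Now let $d\ge\sqrt2$, so that $4/3\le a^2\le2$ and $1/3\le h^2\le1$. Define
$$b_0=\sqrt{4-4/d^2},\qquad A_1=\frac{ab_0}{2},\qquad A_2=\frac{2h}{a^2}.$$
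Then
$$A_1^2=1-\frac{(d^2-2)^2}{d^2},\qquad A_2^2=1-\frac{(d^2-2)^2}{(4-d^2)^2}.$$
Thus $A_1\le A_2$ for $d\le d_*$, and $A_2<A_1$ for $d>d_*$. The formula in Theorem 1 says that $\delta(d)=\pi/(3d\min\{A_1,A_2\})$.

**The lattice packing.** Take the lattice generated by
$$(0,0,2d),\qquad(a,0,d),\qquad(0,b_0,2/d).\tag{4}$$
Here $X=a\mathbb Z\times b_0\mathbb Z$ has density $1/(2A_1)$. Since $a,b_0>1$, condition (2) needs checking only for the differences $(\pm a,0)$, $(0,\pm b_0)$ and $(\pm a,\pm b_0)$. Their gaps are $d$, $2/d$ and $d-2/d$, and (2) holds with equality in each case.

**The second packing.** Let
$$\Gamma=\{(2j/a,\ 2kh/a): j,k\in\mathbb Z,\ j\equiv k \pmod 2\}.$$
Place strings of height $0$ at $\Gamma$, and strings of height $d$ at $\Gamma+(a,0)$.

Nonzero vectors of $\Gamma$ have length at least $2$, because $4/a\ge2$, $4h/a\ge2$ and $(4+4h^2)/a^2=4$. It remains to see that all points of $\Gamma$ are at distance at least $a$ from $(a,0)$.

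- For $k=0$, this follows from $4/a-a\ge a$.
- For $|k|=1$, the nearest points have $j=1$ and are at distance exactly $a$.
- For $|k|\ge2$, the distance is at least $4h/a\ge2$.

So this is a packing. As $\Gamma$ has determinant $8h/a^2$, the set $X$ has density $1/(2A_2)$. This family runs from the cubic close packing at $d=\sqrt2$ to the hexagonal close packing at $d=\sqrt{8/3}$.

## 3. Weights on Delone triangles

In this section $a>0$ is arbitrary, and $X$ is any planar set with distances at least $a$ and finite covering radius. Fix a Delone triangulation of $X$. Its circumradii are bounded, and the two angles opposite any edge have sum at most $\pi$. Write $|T|$ for the area of a triangle $T$.

The *parent* of an obtuse triangle $T$ is the triangle across its longest side, and $T$ is a *child* of that triangle. Let $\gamma$ be the obtuse angle of $T$, and $\theta$ the angle of the parent opposite the common side. Then
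$$\theta\le\pi-\gamma<\pi/2.$$
By the sine rule, the circumradius of the parent is at least that of the child.

We use two choices of parameters:
$$n=4,\quad\rho=a/\sqrt2,\quad 0<A\le a^2/2;\tag{5a}$$
$$n=6,\quad\rho=a,\quad 0<A\le 3\sqrt3\,a^2/8.\tag{5b}$$
In both cases $a=2\rho\sin(\pi/n)$ and $A\le\rho^2$. Call a triangle *large* if its circumradius is at least $\rho$, and *small* otherwise. Put
$$G(c,\theta)=\frac{c^2}{4}\cot\theta-A\Bigl(1-\frac{2\theta}{\pi}\Bigr),\qquad g(\theta)=\frac{\rho^2}{2}\sin2\theta-A\Bigl(1-\frac{2\theta}{\pi}\Bigr).$$
Thus $g(\theta)=G(2\rho\sin\theta,\theta)$, and both functions change sign under $\theta\mapsto\pi-\theta$. A triangle with sides $c_i$ and opposite angles $\theta_i$ has area $\frac14\sum c_i^2\cot\theta_i$. Hence
$$|T|-A=\sum_{i=1}^3G(c_i,\theta_i).\tag{6}$$
For $c\le2\rho$, write $\theta_c=\arcsin\bigl(c/(2\rho)\bigr)$.

**Lemma 3.**

(i) *$g\ge0$ on $[\pi/n,\pi/2]$.*

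(ii) *If a side $c$ of a large triangle has opposite angle $\theta\le\pi/2$, then $G(c,\theta)\ge0$. If also $c\le2\rho$, then $G(c,\theta)\ge g(\theta_c)$.*

(iii) *Let a large obtuse triangle have longest side $c$ and obtuse angle $\gamma$, and let $\theta$ be the angle opposite $c$ in its parent. Then $G(c,\gamma)+G(c,\theta)\ge0$.*

*Proof.* The function $g$ is concave on $[0,\pi/2]$, with $g(\pi/2)=0$ and $g(\pi/n)\ge0$. This gives (i).

Next,
$$\frac{\partial G}{\partial\theta}=-\Bigl(\frac{c}{2\sin\theta}\Bigr)^2+\frac{2A}{\pi}$$
is negative wherever $c/(2\sin\theta)\ge\rho$. In (ii), if $c\le2\rho$, this gives $G(c,\theta)\ge G(c,\theta_c)=g(\theta_c)$, which is nonnegative since $\theta_c\ge\pi/n$. If $c>2\rho$, it gives $G(c,\theta)\ge G(c,\pi/2)=0$. In (iii), it gives $G(c,\theta)\ge G(c,\pi-\gamma)=-G(c,\gamma)$. ∎

Give each small triangle $T$ the weight $|T|-A$. Replace each large triangle by three *pieces*, one for each side, with weights $G(c_i,\theta_i)$.

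**Lemma 4.** *Suppose the small triangles and the pieces can be partitioned into groups of nonnegative total weight, each involving only one triangle and some of its neighbours. Then the lower average area of the triangles is at least $A$, and $X$ has upper density at most $1/(2A)$.*

*Proof.* Suppose $M$ triangles meet $[-N,N]^2$. Their total area is $4N^2+O(N)$. Weights and diameters are bounded, and only $O(N)$ groups involve both one of these triangles and another triangle. Summing the weights and using (6) gives $AM\le4N^2+O(N)$. Counting angles gives $2\pi\,\#(X\cap[-N,N]^2)\le\pi M$. Both claims follow. ∎

**Proof of Theorem 2.** Use (5a) with $a=2r$ and $A=\min\{V_0,2r^2\}$. An obtuse triangle has a side longer than $\sqrt2a$, so it is large. Therefore every small triangle has nonnegative weight.

For each obtuse triangle, group the piece at its longest side with its parent's piece at that side. Leave everything else as singletons. Lemmas 3 and 4 finish the proof. ∎

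## 4. Preliminaries and non-obtuse triangles

From now on $\sqrt2\le d\le\sqrt{8/3}$, the notation of Section 2 is in force, and
$$A=\min\{A_1,A_2\}.$$
To prove the upper bound, we may assume that no string can be added to the packing. Then $X$ has covering radius at most $2$.

### Numerical inequalities

The functions $A_2/a^2=2h/(1+h^2)^2$ and $A_2/a=2h/(1+h^2)^{3/2}$ have their maxima at $h^2=1/3$ and $h^2=1/2$, respectively. Hence
$$A\le A_1\le1,\qquad A\le\frac{3\sqrt3}{8}a^2,\qquad A\le\frac{4}{3\sqrt3}a.\tag{7}$$
We may therefore use Section 3 with the parameters (5b). **Small now means circumradius less than $a$.** We also have
$$\sqrt3+3h-4A\ \ge\ \sqrt3+3h-4A_2=\frac{(\sqrt3h-1)^2(h+\sqrt3)}{1+h^2}\ \ge\ (\sqrt3h-1)^2.\tag{8}$$

Put
$$b(y)=\sqrt{4-(d-y)^2}\quad(0\le y\le d),\qquad y_0=d-\frac2d,\qquad c_0=\sqrt{4-y_0^2}.$$
The function $b$ is increasing and concave, with $b(0)=a$ and $b(y_0)=b_0$. Direct calculation gives
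$$0\le y_0\le\frac d4,\qquad c_0^2=a^2+b_0^2\ge\frac{23}6,\qquad A_1^2=h^2+y_0(d-y_0),\tag{9}$$
$$a^2+b(y)^2-(4-y^2)=2d(y-y_0).\tag{10}$$

If $t,t',y\in[0,d]$ and $t+t'\le2d-y$, then
$$(4-t^2)+(4-t'^2)\ge a^2+b(y)^2,\qquad(4-t^2)(4-t'^2)\ge a^2b(y)^2.\tag{11}$$
Indeed, $4-t^2$ and $\log(4-t^2)$ are decreasing and concave, so both minima occur at $\{t,t'\}=\{d,d-y\}$.

### Area as a function of the squared sides

Let $F(x_1,x_2,x_3)$ be the area of the triangle with squared sides $x_i$ and opposite angles $\theta_i$. Then
$$16F^2=2\sum_{i<j}x_ix_j-\sum_i x_i^2,\qquad\frac{\partial F}{\partial x_i}=\frac14\cot\theta_i.\tag{12}$$
The triples belonging to non-obtuse triangles form a convex set. This gives the following standard fact.

**(M)** If two triangles are non-obtuse, and each side of the first is at least the corresponding side of the second, then the first has at least the area of the second.

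If $t_i\in[0,d]$, $\sum t_i=2d$ and $\sigma_i=d-t_i$, then expanding (12) gives
$$F(4-t_1^2,4-t_2^2,4-t_3^2)^2=h^2+\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3+d\,\sigma_1\sigma_2\sigma_3.\tag{13}$$

Finally, put
$$I(x)=F(x,a^2,a^2)=\tfrac14\sqrt{x(4a^2-x)}.$$
Then $I(4)=h$ and $I(3a^2)=\sqrt3a^2/4$, and $I$ decreases on $[2a^2,4a^2]$. By (12), $I'(x)\ge-1/(4\sqrt3)$ for $x\le3a^2$. Therefore
$$\frac{x}{4\sqrt3}+I(x)\ge\frac1{\sqrt3}+h\qquad(4\le x\le3a^2).\tag{14}$$

**Lemma 5.** *Every non-obtuse triangle $T$ with vertices in $X$ has $|T|\ge A_1$. Equality requires a right triangle with legs $a$ and $b_0$.*

*Proof.* Let $c$ be the longest side, and suppose first that $c\ge c_0$. Since $c^2\ge2a^2$, we can shorten the other two sides, keeping them at least $a$, until the triangle is right-angled with hypotenuse $c$. By (12), any such shortening strictly decreases the area. The resulting area is at least $\frac a2\sqrt{c^2-a^2}\ge A_1$, with equality only as stated.

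Now suppose $c<c_0$. By (2), all three gaps exceed $y_0$. By (3), we can increase them to numbers $t_i\le d$ with sum $2d$. Let $y=t_1$ be the smallest of these. Then
$$y_0<y\le2d/3<d-y_0.$$
By (10) and (11), the triangle with squared sides $4-t_i^2$ is acute. Now (M), (13) and (9) give
$$|T|^2\ge h^2+\sigma_1(\sigma_2+\sigma_3)=h^2+y(d-y)>A_1^2.\qquad∎$$

## 5. Small obtuse triangles

Call a small obtuse Delone triangle an *ear*, and its longest side its *base*. The base length $c$ satisfies $\sqrt2a<c<2a$, so $\pi/4<\theta_c<\pi/2$.

**Lemma 6.** *Let $E$ be an ear with base $c$ and obtuse angle $\gamma$. Let $\tau$ be the gap of its base, and put $y=\sqrt{\max\{4-c^2,0\}}$.*

(i) *The acute angles of $E$ exceed $\pi/6$. Moreover, $\gamma<2\pi/3$ and $|E|\ge\frac{\sqrt3}{4}a\,b(\tau)\ge\frac{\sqrt3}4a^2$.*

(ii) *The triangle $E_c$ with sides $a,b(y),c$ has an obtuse angle $\gamma_c\ge\gamma$. We have $|E|\ge|E_c|$ and $|E|\ge I(c^2)$.*

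(iii) *We have $c\ge c_0$. If $c\le2$, then $y\le y_0$ and*
$$|E_c|=\sqrt{h^2+y(d-y)}\ \ge\ h+\tfrac32(4-c^2).$$

*Proof.* Let $p,q$ be the other two sides. By (2), (3) and (11),
$$p^2+q^2\ge a^2+b(\tau)^2,\qquad pq\ge a\,b(\tau),\qquad\tau\ge y.$$

(i) The sides are at least $a$ and the circumradius is less than $a$, so the acute angles exceed $\pi/6$. The rest follows from $|E|=\frac12pq\sin\gamma$.

(ii) We have $a^2+b(y)^2\le p^2+q^2<c^2$ and $c<2a\le a+b(y)$. So $E_c$ exists and is obtuse. Also
$$-\cos\gamma=\frac{c^2-p^2-q^2}{2pq}\le\frac{c^2-a^2-b(y)^2}{2a\,b(y)}=-\cos\gamma_c.$$
Hence $\gamma\le\gamma_c$ and $|E|\ge|E_c|$. The same comparison with the triangle of sides $a,a,c$ gives $|E|\ge I(c^2)$.

(iii) If $c>2$, there is nothing to prove. If $c\le2$, then $4-y^2=c^2>a^2+b(y)^2$, so $y<y_0$ by (10). The area formula is (13) with $(t_1,t_2,t_3)=(y,d,d-y)$. By (9), $h\le|E_c|\le A_1\le1$ and $d-y\ge3y$. Consequently
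$$|E_c|-h=\frac{y(d-y)}{|E_c|+h}\ge\frac32y^2.\qquad∎$$

The next lemma handles an ear whose parent is large.

**Lemma 7.** *An ear $E$ with base $c$ satisfies $|E|-A+g(\theta_c)\ge0$.*

*Proof.* Suppose $\theta_c\le\pi/3$. Since $|E|\ge I(c^2)=\frac{a^2}{2}\sin2\theta_c$, it suffices to show that
$$a^2\sin2\theta-A(2-2\theta/\pi)\ge0\qquad\text{on }[\pi/4,\pi/3].$$
The left side is concave. Its endpoint values, $a^2-\frac32A$ and $\frac{\sqrt3}2a^2-\frac43A$, are nonnegative by (7).

Suppose $\theta_c>\pi/3$. The acute angles $\alpha,\beta$ of $E$ exceed $\pi/6$, and $\alpha+\beta>\theta_c$ because $E$ is small. Choose $\alpha'\in[\pi/6,\alpha]$ and $\beta'\in[\pi/6,\beta]$ with $\alpha'+\beta'=\theta_c$. The triangle with base $c$ and base angles $\alpha',\beta'$ lies in $E$ and has circumradius $a$. By (6) and Lemma 3(i),
$$|E|-A\ge g(\alpha')+g(\beta')-g(\theta_c)\ge-g(\theta_c).\qquad∎$$

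The two branches of Theorem 1 arise as the two endpoint values in the following lemma.

**Lemma 8.** *For $2/d\le v\le d$, put $w=v(d-v)$ and*
$$Q(v)=\frac{(2+w)\sqrt{h^2+w}}{4-v^2}.$$
*Then $Q(v)\ge A$.*

*Proof.* We have $Q(2/d)=A_1$ and $Q(d)=A_2$. So it suffices to show that $\log Q$ is concave. Put
$$y=d-v,\qquad s=3-v^2,\qquad W=h^2+w=s-dy.$$
Then $0<s\le3/2$, and $0<W\le1$ by (9). Since $w'=-(v-y)$ and $w''=-2$,
$$-(\log Q)''=\frac1W+\frac2{2+w}+\frac{(v-y)^2}{2W^2}+\frac{(v-y)^2}{(2+w)^2}-\frac{14-2s}{(1+s)^2}.$$
The first two terms have sum at least $1/s+1$, because
$$\frac1W-\frac1s=\frac{dy}{sW}\ge\frac23\,dy\ge\frac w2\ge1-\frac2{2+w}.$$
Also $(v-y)/W\ge v/s$, because $(v-y)s-vW=y(vd-s)\ge0$. Discarding the fourth term, we obtain
$$-(\log Q)''\ge\frac1s+1+\frac{3-s}{2s^2}-\frac{14-2s}{(1+s)^2}=\frac{(s-1)^2(2s^2+13s+3)}{2s^2(1+s)^2}\ge0.\qquad∎$$

**Lemma 9 (one ear).** *If an ear $E$ has a small parent $P$, obtuse or not, then $|E|+|P|\ge2A$.*

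*Proof.* Use the notation of Lemma 6. For $0<\varphi<\pi$, let $f(\varphi)$ be the area of the triangle with a side $c$, opposite angle $\varphi$, and another side $a$. This triangle is unique since $c>a$. With $\psi=\arcsin(\frac ac\sin\varphi)$,
$$f(\varphi)=\tfrac12ac\sin(\varphi+\psi)=\tfrac12a\sin\varphi\Bigl(a\cos\varphi+\sqrt{c^2-a^2\sin^2\varphi}\Bigr).\tag{15}$$

Any triangle with a side $c$, opposite angle $\varphi$, and other sides at least $a$ has area at least $f(\varphi)$. Indeed, its other two angles have fixed sum and are at least $\psi$. Its area is proportional to the product of their sines, which is smallest when one of them equals $\psi$.

Thus $|E|\ge f(\gamma)$ and $|P|\ge f(\theta)$, where $\theta$ is the angle of $P$ opposite the base of $E$. As $P$ is small, $\theta_c\le\theta\le\pi-\gamma$. On $(0,\pi/2]$, the angle $\varphi+\psi$ increases with $\varphi$ and lies in $(0,\pi)$. Therefore
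$$|P|\ge\min\{f(\theta_c),\,f(\pi-\gamma)\}.$$
We treat the two terms separately.

*Step 1: $|E|+f(\theta_c)\ge2A$.* The triangle defining $f(\theta_c)$ has circumradius $a$ and angles $\theta_c$, $\pi/6$ and $5\pi/6-\theta_c$.

If $c\ge\sqrt3a$, all three angles lie in $[\pi/6,\pi/2]$. Then (6) and Lemma 3(i) give $f(\theta_c)-A\ge g(\theta_c)$, and Lemma 7 applies.

Otherwise we use
$$f(\theta_c)=\tfrac12ac\sin(\theta_c+\pi/6)=\frac{\sqrt3}8c^2+\frac12I(c^2).$$
For $2\le c\le\sqrt3a$, Lemma 6(ii), (14) and (8) give
$$|E|+f(\theta_c)\ge\frac32\Bigl(\frac{c^2}{4\sqrt3}+I(c^2)\Bigr)\ge\frac{\sqrt3+3h}2\ge2A.$$
For $c<2$ we have $I(c^2)\ge h$. Lemma 6(iii) and (8) give
$$|E|+f(\theta_c)\ge\frac{\sqrt3+3h}2+\Bigl(\frac32-\frac{\sqrt3}8\Bigr)(4-c^2)\ge2A.$$

*Step 2: $f(\gamma)+f(\pi-\gamma)\ge2A$.* By (15), this sum equals
$$u\sqrt{c^2-u^2},\qquad u=a\sin\gamma.$$
This expression increases with $u$ on $[0,a]$, since $c^2>2a^2$.

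If $c\ge\sqrt3a$, we use $u\ge\sqrt3a/2$ from Lemma 6(i). The sum is then at least $3\sqrt3a^2/4\ge2A$.

If $c<\sqrt3a$, we use $u\ge u_c:=a\sin\gamma_c$. Write $b=b(y)$. The number $u_c$ is the altitude of $E_c$ onto its side $b$, so
$$u\sqrt{c^2-u^2}\ge u_c\sqrt{c^2-u_c^2}=|E_c|\,\frac{b^2+c^2-a^2}{b^2}.\tag{16}$$
For $c\ge2$ we have $b=a$, and the right side is $c^3\sqrt{4a^2-c^2}/(4a^2)$. This increases for $c\le\sqrt3a$ and equals $2A_2$ at $c=2$.

For $c<2$, put $v=d-y\in[2/d,d]$. Then $b^2=4-v^2$ and $b^2+c^2-a^2=4+2vy$. The right side of (16) is therefore $2Q(v)$, and Lemma 8 applies. ∎

**Lemma 10 (two ears).** *If a small non-obtuse triangle $P$ is the parent of two ears $E_1,E_2$, then $|P|+|E_1|+|E_2|\ge3A$.*

*Proof.* If one ear has area at least $A$, apply Lemma 9 to the other. So assume that both have area less than $A$. Let $\tau_1,\tau_2$ be the gaps of their bases, and put $e(t)=\frac{\sqrt3}4a\,b(t)$. By Lemma 6(i), $|E_i|\ge e(\tau_i)$. By (7) and $d^2\le8/3$,
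$$e(0)\ge\frac23A,\qquad e(d/2)\ge\frac{\sqrt{10}}4a>A.$$
Hence $\tau_1,\tau_2<d/2$.

The two bases have squared length at least $23/6$, by Lemma 6(iii) and (9). By (2) and the last inequality in (3), the third side of $P$ has squared length at least $4-(\tau_1+\tau_2)^2$. Thus (M) gives $|P|\ge K(\tau_1+\tau_2)$, where
$$K(t)=F\bigl(\tfrac{23}6,\tfrac{23}6,4-t^2\bigr)=\tfrac14\sqrt{\tfrac{136}3-\tfrac{22}3t^2-t^4}.$$
The function $K$ is decreasing and concave on $[0,d]$, with
$$K(0)=\sqrt{17/6}>\tfrac53,\qquad K(d/2)\ge\sqrt{5/2}>\tfrac43,\qquad K(d)\ge\sqrt{7/6}>1.$$

The total area is at least $K(\tau_1+\tau_2)+e(\tau_1)+e(\tau_2)$, which is a concave function on $[0,d/2]^2$. Since $A\le1$, its values at the corners exceed
$$\tfrac53A+\tfrac23A+\tfrac23A,\qquad\tfrac43A+A+\tfrac23A,\qquad A+A+A,$$
according as zero, one or two coordinates equal $d/2$. Each of these is $3A$. ∎

**Lemma 11 (three ears).** *If a non-obtuse triangle $P$ is the parent of three ears $E_1,E_2,E_3$, then $|P|+\sum|E_i|\ge4A$.*

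*Proof.* Let $c_i$ be the bases, and put
$$x_i=\min\{c_i^2,3a^2\},\qquad x_i'=\max\{x_i,4\}.$$
Both triples lie in the cube $[2a^2,3a^2]^3$. All triples in this cube belong to acute triangles, so $|P|\ge F(x)$ by (M). Throughout the cube, $F\ge\sqrt3a^2/2$, and hence
$$\frac{\partial F}{\partial x_i}=\frac{x_j+x_k-x_i}{16F}\le\frac1{2\sqrt3}<\frac32.$$

Lemma 6 gives
$$|E_i|\ge I(x_i')+\tfrac32(x_i'-x_i).$$
Here we use part (i) if $c_i^2\ge3a^2$, part (ii) if $4\le c_i^2\le3a^2$, and parts (ii) and (iii) if $c_i^2<4$. Combining these estimates,
$$|P|+\sum|E_i|\ge F(x')+\sum I(x_i'),\qquad x'\in[4,3a^2]^3.$$

Put $S=\sum x_i'$ and $D=3a^2-4=3h^2-1$. By (12),
$$S^2-48F(x')^2=2\sum_{i<j}(x_i'-x_j')^2\le4D^2.$$
We have $S\ge12$, and $4\sqrt3F(x')\ge12$ by (M). Therefore $S-4\sqrt3F(x')\le D^2/6$. Now (14) yields
$$F(x')+\sum I(x_i')\ge\sqrt3+3h-\frac{D^2}{24\sqrt3}.$$
Since $h\le1$,
$$D^2=(\sqrt3h+1)^2(\sqrt3h-1)^2\le8(\sqrt3h-1)^2.$$
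The result follows from (8). ∎

## 6. Proof of Theorem 1

Every child of a small triangle is small, and hence is an ear. We claim that *an ear has at most one child, and that child has no children*.

Indeed, the longest side of any obtuse triangle has squared length greater than $2a^2$. A child of an obtuse triangle is attached to one of its two shorter sides. So the longest side of an obtuse triangle with a child has squared length greater than $3a^2$. An ear with two children, or with a grandchild, would therefore have a base of squared length greater than $4a^2$. This is impossible, since its circumradius is less than $a$.

Now form the following groups of small triangles and pieces.

1. **A small non-obtuse triangle with all its children.** The weight is nonnegative by Lemma 5, 9, 10 or 11, according as there are zero, one, two or three children, provided we include only the children that are themselves childless. We include exactly those; the others belong to groups of type 2.
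2. **An ear that has a child, with that child.** The weight is nonnegative by Lemma 9.
3. **A childless ear whose parent is large, with the parent's piece at the common side.** The weight is nonnegative by Lemmas 3(ii) and 7.
4. **The piece at the longest side of a large obtuse triangle, with its parent's piece at that side.** The weight is nonnegative by Lemma 3(iii).
5. **Any remaining piece, by itself.** Its opposite angle is at most $\pi/2$, so its weight is nonnegative by Lemma 3(ii).

These groups form a partition. A small non-obtuse triangle lies in one group of type 1, and an ear with a child lies in one group of type 2. A childless ear lies in one group of type 1, 2 or 3, according as its parent is small and non-obtuse, small and obtuse, or large. A piece opposite an obtuse angle lies in one group of type 4. Any other piece is used in type 3 or 4 at most once, by the unique triangle across its side.

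By Lemma 4, $X$ has upper density at most $1/(2A)$. Hence
$$\delta(d)\le\frac{\pi}{3d\min\{A_1,A_2\}},$$
and the constructions of Section 2 attain this bound.

Finally, suppose that the centres form a lattice. Then $X$ is a planar lattice, and a reduced basis gives a non-obtuse triangle of area $\frac12\det X$. Lemma 5 does not use saturation, so $\det X\ge2A_1$. The lattice (4) attains this value.

If equality holds, Lemma 5 shows that $X=a\mathbb Z\times b_0\mathbb Z$ up to congruence. By (2), the sides $a,b_0,c_0$ of the basic right triangle have gaps at least $d$, $2/d$ and $d-2/d$. These three numbers sum to $2d$, so by (3) they are exactly the gaps. The lattice is therefore generated by $(0,0,2d)$, $(a,0,d)$ and $(0,b_0,\pm2/d)$, and is congruent to (4). Since $A_2<A_1$ for $d>d_*$, no lattice is optimal there. ∎

The proof uses $d\le\sqrt{8/3}$ in both the second construction and the upper bound. It makes no claim for larger $d$.
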